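\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dist}{d_S}
\newcommand{\boxsum}{\boxplus}
\newcommand{\pow}[1]{\lfloor #1\rfloor_2}

\begin{document}

\begin{frontmatter}

\title{The Braun--Etzion--Vardy problem over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
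Pai recently proved that a linear subspace code in $\PP_2(n)$ has at most
$2^n$ codewords. We treat all finite fields. Put $[n]=(q^n-1)/(q-1)$. We show
that the largest size of a linear subspace code in $\PP_q(n)$ lies between
$2+2[n-1]$ and $1+[n]$, each rounded down to a power of two. Both numbers
equal $2^n$ when $q=2$. The bound $1+[n]$ needs only a metric hypothesis much
weaker than linearity, under which it is sharp for all $q$ and $n$. For
$n\ne3$ our construction is optimal among linear codes that contain a
hyperplane. We obtain the exact maximum over every field for $n\le5$, and over
$\F_3$ for a set of $n$ of positive density. We also find new binary codes of
size $2^n$ for every $n\ge4$.
\end{abstract}

\begin{keyword}
Subspace codes \sep Linear subspace codes \sep Projective space \sep
Braun--Etzion--Vardy bound \sep $p$-adic valuation
\MSC[2020] 94B60 \sep 51E20 \sep 05D05
\end{keyword}

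\end{frontmatter}

%=====================================================================
\section{Introduction}
\label{sec:intro}
%=====================================================================
For a prime power $q$, write $\PP_q(n)$ for the set of subspaces of $\F_q^n$.
K\"otter and Kschischang~\cite{KK} showed that error correction in random
network coding is governed by the \emph{subspace distance}
\[
 \dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y),
\]
and subsets of the resulting metric space are known as \emph{subspace codes}.

Braun, Etzion and Vardy~\cite{Braun} proposed a counterpart of linear block
codes in this setting. A \emph{linear subspace code} is a subspace code that
is also an elementary abelian $2$-group, with the zero subspace as identity,
whose translations are isometries. We denote by $L_q(n)$ the largest size of
such a code in $\PP_q(n)$. The coordinate subspaces give $L_q(n)\ge2^n$, and
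it was conjectured in~\cite{Braun} that $L_2(n)=2^n$.

The first results concerned special classes. Over any finite field, the bound
$2^n$ was obtained by Pai and Rajan~\cite{PaiRajan} for codes containing the
ambient space, and by Basu and Kashyap~\cite{BasuKashyap} for codes closed
under intersection. Basu~\cite{Basu} obtained it for binary equidistant codes.
He also showed that it fails for every $q>2$, by turning intersecting families
of subspaces into equidistant linear codes. The binary conjecture was then
proved by Pai~\cite{Pai}, who showed, using characters and a parity argument
in $\mathbb Q(\sqrt2)$, that the indicator vectors of the codewords are
linearly independent. He left open the classification of the binary codes of
size $2^n$.

For $q>2$, equidistant codes are bounded by the $q$-analogue of Fisher's
inequality~\cite{Dey}, but we know of no earlier result that gives even the
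exponential growth rate of $L_q(n)$. We determine $L_q(n)$ up to a factor
smaller than $q$. Put $[k]=(q^k-1)/(q-1)$, and for $x\ge1$ let $\pow{x}$ be
the largest power of two not exceeding $x$.

\begin{theorem}
\label{thm:main-intro}
For every prime power $q$ and every $n\ge1$,
\[
 2\,\pow{1+[n-1]}\;\le\;L_q(n)\;\le\;\pow{1+[n]} .
\]
Moreover, $|\C|\le1+[n]$ holds for every code $\C\subseteq\PP_q(n)$, linear or
not, that contains $0$ and whose isometry group is transitive on $\C$.
\end{theorem}

For $q=2$ both bounds equal $2^n$, so the theorem contains that of~\cite{Pai}
and weakens its hypothesis. For $q=3$ the two bounds coincide for about
$41.5\%$ of all $n$. The lower bound is twice the size of the equidistant code
that Basu's method produces from the two-dimensional subspaces through a fixed
nonzero vector. We expect it to be the true value for all $n\ne3$. We have not
proved this in general, but we prove the matching upper bound when the largest
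codeword is either very large or small.

\begin{theorem}
\label{thm:sharp-intro}
Let $n\ne3$, let $\C\subseteq\PP_q(n)$ be a linear subspace code, and let $m$
be the largest dimension of a codeword. If $m\ge n-1$, or $m\le3$, or
$3m^2+3\le n$, then
\[
 |\C|\le2\,\pow{1+[n-1]} .
\]
For every $q$ and $n$, this size is attained by a linear code containing a
hyperplane.
\end{theorem}

Together the two theorems give $L_q(n)$ for all $q$ when $n\le5$
(Corollary~\ref{cor:exact}). The construction also bears on Pai's
classification question.

\begin{theorem}
\label{thm:binary-intro}
The number of pairwise non-isometric linear subspace codes of size $2^n$ in
$\PP_2(n)$ is at least the number of partitions of $n$ with no part equal
to~$2$.
\end{theorem}

Here is an outline of the proofs. From~\cite{Pai} we take the normalized
indicators $q^{-\dim X/2}\mathbf 1_X$, whose inner products depend only on
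distances, and the plan of ruling out a linear relation among them by
divisibility. In place of characters we use the fact that any relation
survives any distance-preserving map. We move a codeword whose coefficient has
least $p$-adic valuation to the zero subspace, and then add up all
coordinates. One term has smaller valuation than all the others, which is
impossible. The lower bound comes from pairing the lines through a point with
the hyperplanes that miss it. For Theorem~\ref{thm:sharp-intro}, the main step
is to find a point lying in about half of the codewords of a large code.

Section~\ref{sec:prelim} contains the notation and the tools.
Section~\ref{sec:upper} proves the upper bound in
Theorem~\ref{thm:main-intro}. Section~\ref{sec:lower} proves the lower bound
and Theorem~\ref{thm:binary-intro}. Section~\ref{sec:sharp} proves
Theorem~\ref{thm:sharp-intro} and lists the exact values, and
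Section~\ref{sec:remarks} states what remains open.

%=====================================================================
\section{Preliminaries on linear subspace codes}
\label{sec:prelim}
%=====================================================================
We write $q=p^f$ with $p$ prime, $V=\F_q^n$, and $0$ for the zero subspace.
Subspaces of dimension $1$, $2$, $3$ and $n-1$ are called \emph{points},
\emph{lines}, \emph{planes} and \emph{hyperplanes}. A $k$-dimensional subspace
has $[k]$ points. Two subspaces \emph{meet} if their intersection is nonzero.
We use the elementary fact that lines which pairwise meet either pass through
a common point or lie in a common plane.

\begin{definition}[\cite{Braun,PaiRajan}]
A code $\C\subseteq\PP_q(n)$ containing $0$, together with an operation
$\boxsum$ on $\C$, is a \emph{linear subspace code} if
\begin{enumerate}
\item[(i)] $\boxsum$ is an abelian group law whose identity is $0$;
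\item[(ii)] every codeword is its own inverse;
\item[(iii)] $\dist(X\boxsum Z,Y\boxsum Z)=\dist(X,Y)$ whenever $X,Y,Z\in\C$.
\end{enumerate}
\end{definition}

The size of such a code is a power of two. Taking $Z=Y$ in (iii) gives
\begin{equation}
 \dim(X\boxsum Y)=\dist(X,Y),
 \label{eq:dim}
\end{equation}
as in \cite[Lemma~6]{Braun}. Averaging this identity has the following
consequences.

\begin{lemma}
\label{lem:average}
Let $\C$ be a linear subspace code.
\begin{enumerate}
\item[\textup{(a)}] For every $Y\in\C$ we have
$\sum_{X\in\C}\dim(X\cap Y)=\tfrac12|\C|\dim Y$.
\item[\textup{(b)}] If $E,F,P\in\C$ and $P=E\oplus F$, then
$X\cap P=(X\cap E)\oplus(X\cap F)$ for every $X\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, $2\dim(X\cap Y)=\dim X+\dim Y-\dim(X\boxsum Y)$. Since
$X\mapsto X\boxsum Y$ permutes $\C$, summing over $X$ gives (a). In (b) we
have $\dim(X\cap P)\ge\dim(X\cap E)+\dim(X\cap F)$ for each $X$. By (a) the
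two sides have the same sum over $X\in\C$, so equality holds for each $X$.
\end{proof}

The remaining results of this section are known, and are needed only in
Section~\ref{sec:sharp}.

\begin{theorem}[Pai and Rajan~\cite{PaiRajan}]
\label{thm:PR}
A linear subspace code in $\PP_q(n)$ having $\F_q^n$ as a codeword has size at
most $2^n$.
\end{theorem}

Their proof uses an inequality of Lov\'asz~\cite{Lovasz}, of which we need the
skew form; see Frankl~\cite{Frankl}.

\begin{lemma}
\label{lem:lovasz}
Let $U$ be an $r$-dimensional space over any field. For $1\le i\le s$ let
$A_i,B_i\subseteq U$ be subspaces of dimensions $k$ and $r-k$. If $A_i+B_i=U$
for all $i$, and $A_i+B_j\ne U$ for $i<j$, then $s\le\binom rk$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the exterior products of bases of $A_i$ and
$B_i$. The matrix $(\alpha_i\wedge\beta_j)$ is triangular with nonzero
diagonal, so the $\alpha_i$ are linearly independent in $\bigwedge^kU$.
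\end{proof}

A family of sets, or of subspaces, is a \emph{sunflower} if all its pairs of
distinct members have the same intersection. The next lemma is the
Erd\H os--Rado argument~\cite{ErdosRado} applied to subspaces;
see~\cite{IK} for related results.

\begin{lemma}
\label{lem:sunflower}
Let $s\ge1$. Any family of more than $s^kq^{k(k+1)/2}$ subspaces of $V$ of
dimension $k$ contains a sunflower with $s+1$ members.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. Take a maximal
subfamily in which no two members meet. We may assume that it has at most $s$
members. These contain at most $sq^k$ points, and every member of the family
contains one of those points. Hence some point $a$ lies in more than
$s^{k-1}q^{k(k-1)/2}$ members. Apply the induction hypothesis in $V/a$.
\end{proof}

\begin{theorem}[Deza~\cite{Deza}]
\label{thm:deza}
If a family of $r$-element sets has more than $r^2-r+1$ members, and all
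intersections of two distinct members have the same size, then it is a
sunflower.
\end{theorem}

As in Etzion and Raviv~\cite{EtzionRaviv}, we apply this to subspaces through
their sets of points.

%=====================================================================
\section{Proof of the upper bound over $\F_q$}
\label{sec:upper}
%=====================================================================
The proof uses only the following property of a code.

\begin{definition}
A code $\C\subseteq\PP_q(n)$ is \emph{rootable} if for every $Z\in\C$ there
are an integer $n'$ and a distance-preserving map $\varphi:\C\to\PP_q(n')$
with $\varphi(Z)=0$.
\end{definition}

A code that contains $0$ and has a transitive isometry group is rootable. Here
an isometry is any distance-preserving permutation of the code, and need not
come from a linear map of $V$. In particular linear codes are rootable, with
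$\varphi(X)=X\boxsum Z$.

Give $\mathbb R^V$ its standard inner product, let $\mathbf 1_X$ be the
indicator function of a subspace $X$, and, following~\cite{Pai}, put
$u_X=q^{-\dim X/2}\mathbf 1_X$. Since $|X\cap Y|=q^{\dim(X\cap Y)}$,
\begin{equation}
 \langle u_X,u_Y\rangle=q^{-\dist(X,Y)/2},
 \qquad
 \sum_{v\in V}u_X(v)=q^{\dim X/2}.
 \label{eq:gram}
\end{equation}

\begin{lemma}
\label{lem:transfer}
Let $\FF\subseteq\PP_q(n)$ and let $\varphi:\FF\to\PP_q(n')$ preserve
distances. If $\sum_{X\in\FF}b_Xu_X=0$ with $b_X\in\mathbb R$, then
$\sum_{X\in\FF}b_Xu_{\varphi(X)}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gram}, both vectors have squared norm
$\sum_{X,Y}b_Xb_Y\,q^{-\dist(X,Y)/2}$.
\end{proof}

\begin{proposition}
\label{prop:independent}
If $\C$ is rootable, then the vectors $\mathbf 1_X$, $X\in\C$, are linearly
independent over $\mathbb R$.
\end{proposition}

\begin{proof}
Suppose not. The vectors have integer entries, so there is a relation
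\[
 \sum_{X\in\FF}c_X\mathbf 1_X=0,
 \qquad \emptyset\ne\FF\subseteq\C,\quad c_X\in\mathbb Q\setminus\{0\}.
\]
Let $\nu$ be the $p$-adic valuation on $\mathbb Q$, so that $\nu(q)=f$. Choose
$Z\in\FF$ at which $\nu(c_X)+\frac f2\dim X$ is least, and choose a
distance-preserving $\varphi$ with $\varphi(Z)=0$. Then
$\dim\varphi(X)=\dist(X,Z)$ for all $X\in\C$. By Lemma~\ref{lem:transfer},
\[
 \sum_{X\in\FF}c_X\,q^{\dim X/2}\,u_{\varphi(X)}=0 .
\]
Add up the coordinates of this vector using \eqref{eq:gram}, and divide by
$q^{\dim Z/2}$:
\begin{equation}
 \sum_{X\in\FF}c_X\,q^{(\dim X-\dim Z+\dist(X,Z))/2}=0 .
 \label{eq:padic}
\end{equation}
The exponent is the integer $\dim X-\dim(X\cap Z)$, so every term is rational.
The term $X=Z$ equals $c_Z$. By the choice of $Z$, any other term has
valuation
\[
 \nu(c_X)+\tfrac f2\dim X-\tfrac f2\dim Z+\tfrac f2\dist(X,Z)
 \;\ge\;\nu(c_Z)+\tfrac f2\dist(X,Z)\;>\;\nu(c_Z).
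\]
The left side of \eqref{eq:padic} therefore has valuation $\nu(c_Z)$, so it is
not zero. This is a contradiction.
\end{proof}

For an $\F_q$-space $U$, let $\mathcal H(U)$ be the space of real functions on
$U$ that are invariant under multiplication of the argument by nonzero
scalars. Such a function has one value at the origin and one value for each
point, so
\[
 \dim\mathcal H(U)=1+[\dim U].
\]

\begin{theorem}
\label{thm:upper}
Let $\C\subseteq\PP_q(n)$ be rootable. Then $|\C|\le1+[n]$. More generally, a
subspace $K$ of dimension $k$ is contained in at most $1+[n-k]$ codewords.
\end{theorem}

\begin{proof}
If $K\subseteq X$, then $\mathbf 1_X$ is the pullback to $V$ of a function in
$\mathcal H(V/K)$. These pullbacks form a space of dimension $1+[n-k]$, and
Proposition~\ref{prop:independent} applies. The first assertion is the case
$K=0$.
\end{proof}

Since the size of a linear code is a power of two, both upper bounds in
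Theorem~\ref{thm:main-intro} follow. For rootable codes nothing can be
improved.

\begin{example}
\label{ex:points}
Let $\C$ consist of $0$ and all points of $V$, so that $|\C|=1+[n]$. For $Z=0$
take $\varphi$ to be the identity. If $Z$ is a point, enlarge $V$ to
$V\oplus a$ with $\dim a=1$, and put $\varphi(Z)=0$, $\varphi(0)=a$, and
$\varphi(X)=X\oplus a$ for every other point $X$. The images of the points are
at distance $2$ from one another and at distance $1$ from $a$. Thus $\C$ is
rootable, and Theorem~\ref{thm:upper} is sharp for all $q$ and $n$.
\end{example}

%=====================================================================
\section{The lower bound and the binary equality case}
\label{sec:lower}
%=====================================================================
An equidistant code that contains $0$, and whose size is a power of two, is
linear under any elementary abelian group law with identity $0$;
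compare~\cite{Basu}. We combine two equidistant families of the same size.

\begin{proposition}
\label{prop:construction}
For every $q$ and $n\ge1$ there is a linear subspace code in $\PP_q(n)$ of
size $2\pow{1+[n-1]}$ that contains a hyperplane.
\end{proposition}

\begin{proof}
For $n=1$ take $\{0,V\}$. Let $n\ge2$, fix a point $a$, and write
$\pow{1+[n-1]}=2^r$. There are $[n-1]$ lines through $a$, and there are
$q^{n-1}\ge1+[n-1]$ hyperplanes not through $a$. Let $\C_0$ consist of $0$ and
$2^r-1$ of these lines, and let $\C_1$ consist of $2^r$ of these hyperplanes.

Distinct members of $\C_0$ are at distance $2$, and so are distinct members of
$\C_1$. Let $H\in\C_1$. Then $\dist(0,H)=n-1$. A line $L$ through $a$ is not
contained in $H$, so $L\cap H$ is a point and
\[
 \dist(L,H)=2+(n-1)-2=n-1 .
\]
Hence every member of $\C_0$ is at distance $n-1$ from every member of $\C_1$.

Identify $\C_0\cup\C_1$ with the group $\F_2^r\times\F_2$ by any bijection
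that takes $0$ to the identity and $\C_i$ onto $\F_2^r\times\{i\}$. A
translation either preserves both $\C_0$ and $\C_1$ or exchanges them, so it
preserves all distances.
\end{proof}

This completes the proof of Theorem~\ref{thm:main-intro}.

\begin{example}
\label{ex:Sn}
For $q=2$ and $n\ge2$ the construction uses all the available lines and
hyperplanes. It gives the linear code
\[
 \Sc_n=\{0\}\cup\{\text{lines through }a\}
            \cup\{\text{hyperplanes not through }a\}
\]
of size $1+(2^{n-1}-1)+2^{n-1}=2^n$. We also put $\Sc_1=\{0,\F_2\}$. The codes
$\Sc_1$ and $\Sc_2$ consist of coordinate subspaces, and $\Sc_3$ is the
Fano-plane code of \cite[Example~1]{Braun}.
\end{example}

If $\C$ and $\mathcal D$ are linear codes in spaces $V$ and $W$, then
$\C\oplus\mathcal D=\{X\oplus Y:X\in\C,\ Y\in\mathcal D\}$ is a linear code in
$V\oplus W$ under componentwise addition, because distances add over the two
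components.

\begin{proof}[Proof of Theorem~\ref{thm:binary-intro}]
Given a partition $n=k_1+\dots+k_t$ with no part equal to $2$, form the linear
code $\C=\Sc_{k_1}\oplus\dots\oplus\Sc_{k_t}$ of size $2^n$. Let $r_k$ be the
number of parts equal to $k$. We show that the metric determines every $r_k$.
After composition with a translation, an isometry between linear codes fixes
$0$, and then it preserves dimensions.

For $k\ge3$ no codeword of $\Sc_k$ is a point, so $r_1$ is the number of
points in $\C$. Now consider the lines in $\C$ that are not at distance $1$
from any point in $\C$. They are exactly the lines belonging to the summands
$\Sc_k$ with $k\ge3$. Two of them are at distance $2$ if they belong to the
same summand, and at distance $4$ otherwise. The code $\Sc_3$ has $7$ lines,
and $\Sc_k$ has $2^{k-1}-1$ lines for $k\ge4$. This determines $r_k$ for
$k\ge5$, and also $r_3+r_4$. Finally $n=\sum kr_k$ determines $3r_3+4r_4$, and
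hence $r_3$ and $r_4$.
\end{proof}

In particular, for $n\ge4$ the code $\Sc_n$ is not isometric to any direct sum
of coordinate codes and Fano-plane codes.

%=====================================================================
\section{Optimality of the construction}
\label{sec:sharp}
%=====================================================================
In this section $\C\subseteq\PP_q(n)$ is a linear subspace code, $m$ is the
largest dimension of a codeword, and
\[
 B_n=2+2[n-1].
\]
As $|\C|$ is a power of two, the inequality in Theorem~\ref{thm:sharp-intro}
is equivalent to $|\C|\le B_n$. For $q=2$ this is Theorem~\ref{thm:upper}, so
in the proofs we assume $q\ge3$. We have $B_1=2$ and
\begin{equation}
 B_{n+1}=4+2q[n-1]\ge2B_n .
 \label{eq:doubling}
\end{equation}
Thus $B_n\ge2^n$, and Theorem~\ref{thm:PR} settles the case $m=n$. We treat
small $m$ next.

\begin{proposition}
\label{prop:three}
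If $m\le3$ and $n\ne3$, then $|\C|\le B_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:dim}, the map $X\mapsto\dim X\bmod2$ is a homomorphism. Its
kernel has index at most $2$. It consists of $0$ and of lines at mutual
distance $2$, that is, lines that pairwise meet. For $n\ge4$ there are at most
$\max\{[n-1],[3]\}=[n-1]$ such lines. For $n\le2$ the space $V$ has only
$[n-1]$ lines in all.
\end{proof}

\begin{proposition}
\label{prop:small}
If $3m^2+3\le n$, then $|\C|\le B_n$.
\end{proposition}

\begin{proof}
Suppose that $|\C|>B_n$, and put $s=q^{2m}$. Then
\[
 |\C|>q^{n-2}\ge q^{3m^2+1}\ge2s^mq^{m(m+1)/2}
 \ge\sum_{k=0}^m s^kq^{k(k+1)/2}.
\]
By Lemma~\ref{lem:sunflower}, $\C$ contains a sunflower $X_0,\dots,X_s$ whose
members have equal dimension. Their mutual distances have a common value $2e$,
where $e\ge1$. The codewords $Y_i=X_i\boxsum X_0$, $1\le i\le s$, have
dimension $2e\le m$ and mutual distance $2e$, so any two intersect in
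dimension $e$. Each has $[2e]<q^m$ points. By Theorem~\ref{thm:deza} there is
an $e$-dimensional subspace $K$ with $Y_i\cap Y_j=K$ for all $i\ne j$.

Let $X\in\C$. No two of the spaces $Y_i/K$ meet, and $(X+K)/K$ has at most
$[m]$ points. Hence $X\cap Y_i=X\cap K$ for all but at most $[m]$ indices $i$.
For the remaining indices, $\dim(X\cap Y_i)\le\dim(X\cap K)+e$. Let $t$ be the
number of codewords that do not contain $K$. Lemma~\ref{lem:average}(a) gives
\[
 se|\C|=\sum_{i=1}^s\sum_{X\in\C}\dim(X\cap Y_i)
 \le s\bigl(e|\C|-t\bigr)+e[m]\,|\C| .
\]
Since $2e[m]\le m[m]\le s$, we get $t\le|\C|/2$. So at least half of the
codewords contain $K$, and Theorem~\ref{thm:upper} gives
$|\C|\le2+2[n-e]\le B_n$, a contradiction.
\end{proof}

It remains to treat $m=n-1$. By Proposition~\ref{prop:three} we may assume
that $n\ge5$. Fix a hyperplane $P\in\C$ and put
\[
 X'=X\boxsum P\qquad(X\in\C).
\]
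This divides $\C$ into pairs $\{X,X'\}$, which play the role of the
complementary pairs in~\cite{PaiRajan}. Call a codeword \emph{inner} if it is
contained in $P$, and \emph{outer} otherwise. Let $\I$ be the set of inner
codewords, and $\LL$ the set of outer codewords that are lines.

\begin{lemma}
\label{lem:pairs}
With this notation, the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $X$ is inner, then $P=X\oplus X'$.
\item[\textup{(b)}] If $X$ is outer, then so is $X'$, and
$\dim X+\dim X'=n+1$. Moreover $X\cap X'$ is a point, $X+X'=V$, and
$2\le\dim X\le n-1$.
\item[\textup{(c)}] $X'$ is a hyperplane if and only if $X\in\{0\}\cup\LL$.
\item[\textup{(d)}] Every outer codeword meets every line of $\LL$.
\item[\textup{(e)}] $|\I|\le2^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dim} we have $\dim X'=\dist(X,P)$, $\dist(X',P)=\dim X$ and
$\dist(X,X')=n-1$. The distance from a subspace $Z$ to a hyperplane is
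$n-1-\dim Z$ if $Z$ lies in the hyperplane, and $n+1-\dim Z$ otherwise. So
$\dim X+\dim X'$ equals $n-1$ for inner $X$ and $n+1$ for outer $X$, and $X'$
is of the same kind as $X$. Now $\dist(X,X')=n-1$ shows that $\dim(X\cap X')$
is $0$ in the first case and $1$ in the second. Since $V\notin\C$, this proves
(a), (b) and (c).

If $X$ is outer and $L\in\LL$, then $L'$ is a hyperplane, so
\[
 \dist(X,L)=\dist(X',L')\le n+1-\dim X'=\dim X .
\]
Thus $X\cap L\ne0$, which is (d).

Let $X$ and $Y$ be inner. By (a) and Lemma~\ref{lem:average}(b),
$\dim(Y\cap X)+\dim(Y\cap X')=\dim Y$. Therefore
\[
 \dim(X\boxsum Y)+\dim(X\boxsum Y)'=\dist(X,Y)+\dist(X',Y)=n-1,
\]
and $X\boxsum Y$ is inner. So $\I$ is a linear code in the space $P$ that has
$P$ as a codeword, and Theorem~\ref{thm:PR} gives (e).
\end{proof}

Let $A$ be the sum of the lines in $\LL$. By (d) these lines pairwise meet. We
distinguish two cases according to the dimension of $A$.

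\begin{proposition}
\label{prop:star}
If $m=n-1\ge4$ and $\dim A\ge4$, then $|\C|\le B_n$.
\end{proposition}

\begin{proof}
The lines of $\LL$ are not coplanar, so they share a point $a$. Let $\FF$ be
the set of codewords containing $a$. By Theorem~\ref{thm:upper},
\begin{equation}
 |\FF|\le1+[n-1].
 \label{eq:F}
\end{equation}
An outer codeword $X\notin\FF$ meets each line of $\LL$ in a point other than
$a$. Hence $A\subseteq X+a$ and $\dim(X\cap A)\ge\dim A-1$. If $X'\notin\FF$
as well, then $\dim(X\cap X')\ge\dim A-2\ge2$, contrary to
Lemma~\ref{lem:pairs}(b). So every outer pair has a member in $\FF$, and
\begin{equation}
 \tfrac12|\C|\le|\FF|+\tfrac12|\I| .
 \label{eq:half}
\end{equation}
Fix $L\in\LL$.

\emph{Case 1: $a\subseteq P$.} Then $L\cap P=a$. For inner $X$,
Lemma~\ref{lem:average}(b) gives $a=(L\cap X)\oplus(L\cap X')$. So every inner
pair also has a member in $\FF$, and $|\C|\le2|\FF|\le B_n$.

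\emph{Case 2: $a\not\subseteq P$ and $|\I|>2$.} Write $P=E\oplus E'$, where
$E$ and $E'$ are inner codewords of dimensions $e,e'\ge1$. Then
$V=a\oplus E\oplus E'$, and by Lemma~\ref{lem:average}(b) each $X\in\FF$
satisfies
\[
 X=a\oplus(X\cap E)\oplus(X\cap E').
\]
The indicators of the members of $\FF$ therefore lie in a copy of
$\mathcal H(E)\otimes\mathcal H(E')$. By Proposition~\ref{prop:independent}
and the identity $[e+e']=[e]+[e']+(q-1)[e][e']$,
\[
 |\FF|\le(1+[e])(1+[e'])=1+[n-1]-(q-2)[e][e'] .
\]
Since $q\ge3$ and $n\ge5$,
\[
 (q-2)[e][e']\ge[e+e'-1]=[n-2]\ge2^{n-2}\ge\tfrac12|\I| .
\]
Now \eqref{eq:half} gives $|\C|\le B_n$.

\emph{Case 3: $a\not\subseteq P$ and $\I=\{0,P\}$.} Suppose that $|\C|>B_n$.
Then equality holds in both \eqref{eq:F} and \eqref{eq:half}. Equality in
\eqref{eq:half} means that each outer pair has exactly one member in $\FF$.
Equality in \eqref{eq:F} means that the vectors $u_X$, $X\in\FF$, span the
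pullback of $\mathcal H(V/a)$. In particular there are real numbers $b_X$ with
\[
 u_a=\sum_{X\in\FF}b_Xu_X .
\]
Every $X\in\FF$ is outer, so $X\ne a$ and
$\dist(a,X)=\dim X-1=\dist(V,X')$. Hence the map $a\mapsto V$, $X\mapsto X'$
preserves distances on $\{a\}\cup\FF$, and Lemma~\ref{lem:transfer} gives
$u_V=\sum_{X\in\FF}b_Xu_{X'}$. Since $\dist(X',L)=\dist(X,L')$, it follows
from \eqref{eq:gram} that
\[
 \langle u_V,u_L\rangle=\sum_{X\in\FF}b_X\langle u_X,u_{L'}\rangle
 =\langle u_a,u_{L'}\rangle .
\]
Thus $\dist(a,L')=\dist(V,L)=n-2$, which says that the hyperplane $L'$
contains $a$. Then both members of the outer pair $\{L,L'\}$ lie in $\FF$, a
contradiction.
\end{proof}

\begin{proposition}
\label{prop:plane}
If $m=n-1\ge4$ and $\dim A\le3$, then $|\C|\le B_n$.
\end{proposition}

\begin{proof}
Call two codewords $X,Y$ \emph{adjacent} if $X\boxsum Y\in\LL$. Each codeword
is adjacent to $|\LL|$ others. By greedy selection, any set of $t$ codewords
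contains at least $t/(|\LL|+1)$ pairwise non-adjacent ones.

Let $X$ and $Y$ be distinct non-adjacent outer codewords of the same
dimension. By Lemma~\ref{lem:pairs}(c), and since $V\notin\C$, we have
$\dist(X,Y')=\dim(X\boxsum Y)'<n-1$. As $\dim X+\dim Y'=n+1$, this gives
\begin{equation}
 \dim(X\cap Y')\ge2,\qquad X+Y'\ne V .
 \label{eq:cross}
\end{equation}
We use this to prove that
\begin{equation}
 |\C|\le(q^2+q+3)\,2^{n-2}.
 \label{eq:crude}
\end{equation}

\emph{Case 1: $\LL$ is empty or its lines share a point.} Then $|\LL|\le q+1$.
Let $X_1,\dots,X_s$ be pairwise non-adjacent outer codewords of dimension $k$.
Extend scalars to the algebraic closure of $\F_q$, and choose a hyperplane $U$
containing none of the points $X_i\cap X_i'$. The subspaces $X_i\cap U$ and
$X_j'\cap U$ have dimensions $k-1$ and $n-k$. They are complementary in $U$
when $i=j$, and by \eqref{eq:cross} they meet when $i\ne j$.
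Lemma~\ref{lem:lovasz} gives $s\le\binom{n-1}{k-1}$. Summing over $k$, there
are at most $(q+2)2^{n-1}$ outer codewords. By Lemma~\ref{lem:pairs}(e),
$|\C|\le(q+3)2^{n-1}$, which implies \eqref{eq:crude} because $q\ge3$.

\emph{Case 2: the lines of $\LL$ have no common point.} Then $A$ is a plane.
Its line $A\cap P$ is not in $\LL$, so $|\LL|\le q^2+q$. For outer $X$, the
subspace $\ell(X)=X\cap A$ meets every line of $\LL$, so it has dimension at
least $2$. Since $X\cap X'$ is a point, $\ell(X)$ and $\ell(X')$ are distinct
lines. Fix a total order on the lines of $A$, and call $X$ \emph{leading} if
$\ell(X)<\ell(X')$. Exactly half of the outer codewords are leading.

Let $X_1,\dots,X_s$ be pairwise non-adjacent leading codewords of dimension
$k$, numbered so that $\ell(X_1)\le\dots\le\ell(X_s)$. The images of $X_i$ and
$X_j'$ in $V/A$ have dimensions $k-2$ and $n-1-k$, and they span $V/A$ when
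$i=j$. For $i<j$ we have $\ell(X_i)\le\ell(X_j)<\ell(X_j')$, so
\[
 A=\ell(X_i)+\ell(X_j')\subseteq X_i+X_j'\ne V
\]
by \eqref{eq:cross}, and the images do not span $V/A$. Lemma~\ref{lem:lovasz}
gives $s\le\binom{n-3}{k-2}$. Summing over $k$, there are at most
$2(q^2+q+1)2^{n-3}$ outer codewords. Adding the inner ones gives
\eqref{eq:crude}.

Since $|\C|$ is a power of two, \eqref{eq:crude} yields
$|\C|\le2^{n-2}\pow{q^2+q+3}$. By \eqref{eq:doubling},
$B_n\ge2^{n-5}B_5=2^{n-4}(q^3+q^2+q+2)$. It therefore suffices to check that
\[
 4\,\pow{q^2+q+3}\le q^3+q^2+q+2 .
\]
This reads $32\le41$ for $q=3$ and $64\le86$ for $q=4$. For $q\ge5$ it holds
without rounding, because $q^3\ge5q^2\ge3q^2+3q+10$.
\end{proof}

Theorem~\ref{thm:PR} and Propositions~\ref{prop:three}, \ref{prop:small},
\ref{prop:star} and~\ref{prop:plane} prove the inequality in
Theorem~\ref{thm:sharp-intro}, and Proposition~\ref{prop:construction} shows
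that it is attained. We collect the consequences for $L_q(n)$.

\begin{corollary}
\label{cor:exact}
Let $q$ be any prime power.
\begin{enumerate}
\item[\textup{(a)}] For every $n\ge1$, the binary logarithms of the two bounds
in Theorem~\ref{thm:main-intro} differ by at most $\lceil\log_2q\rceil-1$. In
particular $L_q(n)^{1/n}\to q$ as $n\to\infty$.
\item[\textup{(b)}] $L_q(1)=2$, $L_q(2)=4$, $L_q(3)=\pow{q^2+q+2}$, and
\[
 L_q(4)=2\pow{q^2+q+2},\qquad L_q(5)=2\pow{q^3+q^2+q+2}.
\]
\item[\textup{(c)}] $L_3(n)=\pow{3^{n-1}+1}$ whenever no power of two lies in
the interval $\bigl(3^{n-1}+1,\,(3^n+1)/2\bigr]$. The set of such $n$ has
natural density $2-\log_23=0.415\ldots$
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from $1+[n]=2+q[n-1]\le q(1+[n-1])$.

If $n\le5$, every code has $m\le3$ or $m\ge n-1$, so
Theorem~\ref{thm:sharp-intro} gives (b) for $n\ne3$. For $n=3$, the subspace
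$0$ and the $q^2+q+1$ lines of $V$ are at mutual distance $2$. Any
$\pow{q^2+q+2}$ of them that include $0$ form an equidistant linear code, as
in~\cite{Basu}, and this code meets the upper bound of
Theorem~\ref{thm:main-intro}.

For $q=3$ the two bounds are $\pow{3^{n-1}+1}$ and $\pow{(3^n+1)/2}$, which
gives the first assertion of (c). The binary logarithms of the endpoints of
the interval are $(n-1)\log_23+o(1)$ and $(n-1)\log_23+\log_2(3/2)+o(1)$. The
multiples of the irrational number $\log_23$ are equidistributed modulo $1$,
so the density is $1-\log_2(3/2)$.
\end{proof}

For example, $L_3(8)=2048$, and $L_5(3)=32$ attains the bound $1+[n]$ with no
rounding.

%=====================================================================
\section{Concluding remarks}
\label{sec:remarks}
%=====================================================================
The Braun--Etzion--Vardy bound is the case $q=2$ of the inequality
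$|\C|\le1+[n]$, which holds over every finite field and for every rootable
code. For linear codes this inequality and
Proposition~\ref{prop:construction} determine the maximum size to within a
factor of $2$ when $q\in\{3,4\}$, and to within a factor smaller than $q$ in
general. We have not closed this gap.

\begin{conjecture}
For every prime power $q$ and every $n\ne3$,
\[
 L_q(n)=2\,\pow{1+[n-1]} .
\]
\end{conjecture}

By our results, a counterexample must have $q\ge3$, $4\le m\le n-2$ and
$3m^2+3>n$. Example~\ref{ex:points} shows that a proof has to use more than
rootability.

The classification of the binary codes of size $2^n$ also remains open.
Theorem~\ref{thm:binary-intro} shows that the answer must include all direct
sums of the codes $\Sc_k$. We know of no other examples, and we ask whether
any exist.

\end{document}
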